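# Tight bounds for spanning forests with matrix–vector and quantum cut queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auza and Lee find a spanning forest of an $n$-vertex graph with $O(\log^4 n)$ Boolean matrix–vector queries to its adjacency matrix, or, for simple graphs, with $O(\log^5 n)$ quantum cut queries. We show that in both models the complexity is $\Theta(\log^3 n/\log\log n)$. We also show that deciding connectivity is strictly easier than finding a spanning forest.

## 1. Introduction

Let $G$ be an undirected graph on a known set $V$ of $n$ vertices, with nonnegative weights and adjacency matrix $A$. Its edges are the pairs of positive weight. It is *simple* if all edges have weight 1. Logarithms are to base 2, $n$ is large, and only queries are counted. We consider two models.

* A **$W$-query** specifies $x\in\{0,\dots,W\}^V$ and returns $Ax$. The *Boolean* case $W=1$ is the model of Auza and Lee [AL21]. Allowing negative entries changes costs by at most a factor of 2. Some bound on the entries is needed, since otherwise one query reveals a simple graph.
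* A **quantum cut query** applies $|x,y\rangle\mapsto|x,y\oplus\mathrm{cut}(x)\rangle$, where $x\in\{0,1\}^V$ and $\mathrm{cut}(x)=x^TA(\mathbf 1-x)$. Here the weights are integers with a known upper bound. Modular addition may replace $\oplus$ throughout.

### Previous results

Lee, Santha and Zhang [LSZ21] decide connectivity of a simple graph with $O(\log^6 n)$ quantum cut queries, and find a spanning forest with $O(\log^8 n)$. Auza and Lee [AL21] find a spanning forest with $O(\log^4 n)$ Boolean queries. They deduce a bound of $O(\log^4 n\log(Mn))$ quantum cut queries for integer weights below $M$.

To our knowledge these are the best bounds stated for these models, even for deciding connectivity. Apers et al. [AEG+22] list $O(\log^5 n)$ and $\Omega(1)$ as the known quantum bounds for connectivity.

Two further benchmarks follow from sketching results. Inserting a constant-error $\ell_0$-sampler [JST11] into Borůvka's algorithm gives $O(\log^3 n)$ Boolean queries. The lower bound of Nelson and Yu [NY19] implies that $\Omega(\log^2 n)$ *non-adaptive* Boolean queries are needed for a spanning forest. We improve on both, and our lower bound allows full adaptivity.

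### New results

**Theorem 1.** For $1\le W\le n$, the bounded-error randomized $W$-query complexity of finding a spanning forest is
$$\Theta\!\left(\frac{\log^3 n}{\log(W\log n)}\right).$$
In particular, it is $\Theta(\log^3 n/\log\log n)$ for Boolean queries. The upper bound holds for arbitrary nonnegative real weights. The lower bound holds for simple bipartite graphs.

**Theorem 2.** The bounded-error quantum cut query complexity of finding a spanning forest of a simple graph is $\Theta(\log^3 n/\log\log n)$. For integer weights of any size, $O(\log^3 n)$ queries suffice.

**Theorem 3.** The connected components of a weighted graph can be found with

* (a) $O(\log^2 n)$ Boolean queries;
* (b) $O(\log^2 n\log\log n)$ quantum cut queries;
* (c) $O(\log^3 n/\log\log n)$ non-adaptive Boolean queries.

All our algorithms err with probability $O(1/n)$. The lower bounds hold for every fixed positive success probability.

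Parts (a) and (b) of Theorem 3 separate connectivity from spanning forest in both models. Part (c) gives the non-adaptive polylogarithmic algorithm asked for in Open Problem 2 of [AL21]. We do not claim that Theorem 3 is tight.

## 2. Three tools

### 2.1 Borůvka's algorithm

We use the red–blue form of Borůvka's algorithm from [AL21]. A *neighbor finder* takes disjoint sets $R,S\subseteq V$ and reports pairs in $R\times S$, with two guarantees:

* Each $u\in R$ with a neighbor in $S$ lies on a reported edge with probability at least an absolute constant $\varepsilon_0>0$.
* The probability that any non-edge is reported is at most $n^{-3}$.

**Lemma 4.** With $O(\log n)$ calls to a neighbor finder, one can find a spanning forest with probability $1-O(1/n)$.

*Proof.* Maintain a forest, initially without edges. In each round, color each tree red or blue independently and uniformly. Call the finder with $R$ the red vertices and $S$ the blue vertices. Each red tree adds one reported pair leaving it, if there is one.

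We may analyze the process in which reported non-edges are discarded, since it differs from the real one with probability $O(n^{-3}\log n)$. Call a tree *active* if an edge leaves it. The added edges form stars centered at blue trees. So they create no cycle, and each lowers the number of active trees by at least one.

An active tree adds an edge with probability at least $\varepsilon_0/4$. The expected number of active trees therefore shrinks by a factor $1-\varepsilon_0/4$ per round. It is below $1/n$ after $O(\log n)$ rounds. ∎

### 2.2 Random levels

The next lemma is a form of precision sampling [AKO11, JST11]. Put $K=\lceil2\log n\rceil+18$. To *draw levels*, choose independent uniform $U_v\in(0,1]$ and set
$$\ell_v=\min\{K,\ 1+\lfloor\log U_v^{-2}\rfloor\}.$$
For $a\in\mathbb R_{\ge0}^V$, say that $v$ *dominates* $a$ if
$$a_v2^{\ell_v}>128\sum_{v'\ne v}a_{v'}2^{\ell_{v'}}.$$

**Lemma 5.** Let $a\ne0$ be nonnegative, and let $Y\subseteq V$ satisfy $\sum_{v\in Y}\sqrt{a_v}\ge\frac12\sum_{v\in V}\sqrt{a_v}$. With probability at least $1/512$, some $v\in Y$ dominates $a$.

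*Proof.* Scale $a$ so that the numbers $\alpha_v=\sqrt{a_v}$ sum to 1, and let $X_v=a_v/U_v^2$. Since $\Pr[X_v>y]\le\alpha_v/\sqrt y$, integration gives $\mathbb E\min(X_v,16)\le8\alpha_v$. Markov's inequality then gives
$$\Pr\Big[\sum_{v'\ne v}X_{v'}\ge16\Big]\le\frac12 .$$
Independently of this event, $X_v\ge4096$ with probability $\alpha_v/64$. Hence the event $X_v>256\sum_{v'\ne v}X_{v'}$ has probability at least $\alpha_v/128$. These events are disjoint, so one of them occurs for some $v\in Y$ with probability at least $1/256$.

Except with probability $n2^{-K/2}\le1/512$, no level is truncated at $K$. In that case $U_v^{-2}<2^{\ell_v}\le2U_v^{-2}$ for all $v$, and the event above implies domination. ∎

### 2.3 Packing $K$ levels into $O(K/\log K)$ coordinates

The factor $\log\log n$ in the upper bounds comes from the next lemma. It builds on the triangular constructions used in coin weighing [Lin65, Bsh09].

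**Lemma 6.** Each of the following holds for some index set $Z$ of size $O(K/\log K)$.

**(a)** There are $f_1,\dots,f_K\in\{0,\pm1\}^Z$ and $\gamma\in\mathbb R^Z$ with $2^\ell\le\langle\gamma,f_\ell\rangle<2^{\ell+1}$ for all $\ell$.

**(b)** There are $f_1,\dots,f_K,g_1,\dots,g_K\in\{0,\pm1\}^Z$ and $\Lambda>0$ such that $\langle g_\ell,f_\ell\rangle=\Lambda$ for all $\ell$, and $\langle g_{\ell'},f_\ell\rangle\in2\Lambda\mathbb Z$ whenever $\ell<\ell'$.

*Proof.* Let $h=2t\ge2$. List the subsets of $[h]$ of size at least $t$ as $I_1,\dots,I_\nu$, in order of nondecreasing size. Note that $\nu\ge2^{h-1}$. For $0\le j<t$, let $I_{i,j}$ consist of the $j$ smallest elements of $I_i$. Define $\{0,\pm1\}$-valued functions of $z\in\{\pm1\}^h$ by
$$\chi_i(z)=\prod_{e\in I_i}z_e,\qquad
\phi_{i,j}(z)=\prod_{e\in I_{i,j}}\frac{1+z_e}{2}\prod_{e\in I_i\setminus I_{i,j}}z_e .$$
Expanding the product shows that $\phi_{i,j}$ is $2^{-j}$ times the sum of the characters of all sets between $I_i\setminus I_{i,j}$ and $I_i$. By orthogonality of characters,
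$$\langle\chi_k,\phi_{i,j}\rangle=\begin{cases}0&k>i,\\ 2^{h-j}&k=i,\\ 0\text{ or }2^{h-j}&k<i.\end{cases}\tag{1}$$

(a) Put $f_{ti-j}=\phi_{i,j}$ and $\gamma=2^{-h}\sum_k2^{tk}\chi_k$. The index $ti-j$ runs exactly once through $1,\dots,t\nu$. By (1),
$$2^{ti-j}\le\langle\gamma,f_{ti-j}\rangle\le2^{-j}\sum_{k\le i}2^{tk}<2^{ti-j+1}.$$
This gives at least $h2^h/4$ vectors of dimension $2^h$. The least even $h$ with $h2^h/4\ge K$ has $2^h=O(K/\log K)$.

(b) For $i,i'\in[\nu]$ and $0\le j<t$, put
$$f_{(i,i',j)}=\phi_{i,j}\otimes\chi_{i'},\qquad g_{(i,i',j)}=\chi_i\otimes\phi_{i',\,t-1-j}.$$
Order the triples lexicographically by $(i,-i',j)$, and let $\Lambda=2^{2h-t+1}$. We have
$$\langle g_{(k,k',j')},f_{(i,i',j)}\rangle=\langle\chi_k,\phi_{i,j}\rangle\,\langle\chi_{i'},\phi_{k',\,t-1-j'}\rangle .$$
By (1), this is zero if $i<k$ or $i'>k'$. If $(i,i')=(k,k')$, it equals $\Lambda2^{j'-j}$. Both required properties follow.

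There are $t\nu^2\ge h4^h/8$ triples, and the dimension is $4^h$. Take the least even $h$ with $h4^h/8\ge K$, and keep the first $K$ triples. ∎

**Corollary 7.** Let $1\le W\le n$. There are numbers $r_\ell\in[2^\ell,2^{\ell+1})$, $\ell\in[K]$, with the following property. For every $x\in\{0,\pm r_1,\dots,\pm r_K\}^V$, the vector $Ax$ can be computed with $O(\log n/\log(W\log n))$ non-adaptive $W$-queries.

*Proof.* If $W\le\log n$, take $r_\ell=\langle\gamma,f_\ell\rangle$ from Lemma 6(a). Then $x=\sum_{z\in Z}\gamma_zx^{(z)}$, where each $x^{(z)}\in\{0,\pm1\}^V$ is a difference of two Boolean vectors.

If $W>\log n$, take $r_\ell=2^\ell$. Query the base-$(W+1)$ digits of the positive and negative parts of $x$. ∎

## 3. Spanning forest algorithms

### 3.1 The upper bound in Theorem 1

By Lemma 4, it suffices to give a neighbor finder that uses $O(\log^2n/\log(W\log n))$ queries.

Fix a code $C:V\to\{0,1\}^D$ with $D=O(\log n)$ and all pairwise Hamming distances at least $D/4$. Such a code exists by the Gilbert–Varshamov bound. Draw levels. With $D+1$ applications of Corollary 7, compute for all $u\in R$ and $i\in[D]$
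$$\sigma_u=\sum_{v\in S}A_{uv}r_{\ell_v},\qquad \sigma_{u,i}=\sum_{v\in S}A_{uv}r_{\ell_v}C_i(v).$$
For every $v\in S$, these numbers determine
$$\Delta_u(v):=\sum_{v'\in S}A_{uv'}r_{\ell_{v'}}\operatorname{Ham}(C(v),C(v'))
=\sum_{i:\,C_i(v)=0}\sigma_{u,i}+\sum_{i:\,C_i(v)=1}(\sigma_u-\sigma_{u,i}).$$
Report $(u,v)$ if $\Delta_u(v)<D\sigma_u/4$.

If $A_{uv}=0$, the distance of the code gives $\Delta_u(v)\ge D\sigma_u/4$. So a non-edge is never reported.

Suppose $u$ has a neighbor in $S$. Apply Lemma 5, with $Y=V$, to row $u$ of $A$ with its entries outside $S$ set to zero. With probability at least $1/512$ some $v$ dominates this vector. That vertex contributes more than $64/65$ of $\sigma_u$. Thus $\Delta_u(v)<D\sigma_u/65$, and $(u,v)$ is reported. ∎

### 3.2 The upper bounds in Theorem 2

As in [LSZ21], we use Fourier sampling. The additional point is that each row can choose its own signed combination of the queries.

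**Lemma 8.** Let $R,S$ be disjoint and let $\theta\in\mathbb R$. Let vectors $g^u,f^v\in\{0,\pm1\}^Z$ be given for $u\in R$ and $v\in S$. Put $b_u=\theta\sum_{v\in S}A_{uv}\langle g^u,f^v\rangle$. With $O(|Z|)$ quantum cut queries one can produce independent bits $(\beta_u)_{u\in R}$ with
$$\Pr[\beta_u=1]=\sin^2(\pi b_u/2).$$
In particular, if $b_u$ is an integer then $\beta_u$ is its parity.

*Proof.* For disjoint sets $X,Y$ we have
$$2\cdot\mathbf 1_Y^TA\mathbf 1_X=\mathrm{cut}(\mathbf 1_X)+\mathrm{cut}(\mathbf 1_Y)-\mathrm{cut}(\mathbf 1_{X\cup Y}).$$
By splitting into positive and negative parts, we can therefore compute and uncompute $y^TAx$ with $O(1)$ queries, coherently in $y\in\{0,\pm1\}^R$ and $x\in\{0,\pm1\}^S$.

Prepare the uniform superposition over $y\in\{0,1\}^R$. For each $z\in Z$, use $O(1)$ queries to apply the phase
$$\exp\Big(\mathrm i\pi\theta\sum_{u\in R,\,v\in S}y_u\,g^u(z)\,A_{uv}\,f^v(z)\Big).$$
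The resulting state is $\bigotimes_{u\in R}(|0\rangle+e^{\mathrm i\pi b_u}|1\rangle)/\sqrt2$. Measure it in the Hadamard basis. ∎

**Simple graphs.** The neighbor finder works as follows, using the vectors of Lemma 6(b).

1. Draw levels. For each $\ell\in[K]$, use Lemma 8 with $|Z|=1$ and $\theta=1$ to learn, for all $u\in R$, the parity of the number of neighbors of $u$ in $S$ at level $\ell$. Let $\lambda_u$ be the highest level with odd parity, or 1 if there is none.
2. Draw independent uniform labels $C(v)\in\{0,1\}^D$, where $D=\lceil5\log n\rceil$. For each $i\in[D]$, apply Lemma 8 with $g^u=g_{\lambda_u}$, $f^v=C_i(v)f_{\ell_v}$ and $\theta=1/\Lambda$. This gives each $u\in R$ a $D$-bit word.
3. Report $(u,v)\in R\times S$ if the word of $u$ equals $C(v)$.

The cost is $O(K+DK/\log K)=O(\log^2n/\log\log n)$.

If $v$ is not a neighbor of $u$, the word of $u$ is independent of $C(v)$. So a non-edge is reported with probability at most $n^22^{-D}\le n^{-3}$.

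Suppose $u$ has a neighbor in $S$. By Lemma 5, with probability at least $1/512$ one such neighbor $v$ has a strictly higher level than all the others. Then $\lambda_u=\ell_v$. By Lemma 6(b), in the $i$th application in step 2 the vertex $v$ contributes $C_i(v)$ to $b_u$, and every other neighbor contributes an even integer. Hence the word of $u$ is $C(v)$.

Lemma 4 now gives the bound $O(\log^3n/\log\log n)$.

**Integer weights.** An *OR query* on $X\subseteq V$ flags exactly those vertices outside $X$ that have a neighbor in $X$. A *noisy OR query* flags each such vertex with probability $1/2$, and flags no other vertex.

A noisy OR query costs $O(1)$ quantum cut queries. Let $Q$ be an integer exceeding all weighted degrees, and choose $k$ uniformly from $\{0,\dots,Q-1\}$. Apply Lemma 8 with $S=X$, $R=V\setminus X$, $|Z|=1$, $g^u=f^v=1$ and $\theta=2k/Q$. A vertex with total weight $w$ into $X$ is flagged with probability $\mathbb E_k\sin^2(\pi kw/Q)$. This is $0$ if $w=0$ and $1/2$ otherwise.

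For the neighbor finder, draw levels and uniform labels of length $D$, a large constant multiple of $\log n$. For every $\ell\in[K]$ and $i\in[D]$, make a noisy OR query on $\{v\in S:\ell_v=\ell,\ C_i(v)=1\}$. This gives each $u\in R$ one word per level. Report $(u,v)$ if one of these words has at least $D/8$ ones and is coordinatewise at most $C(v)$.

A fixed non-edge is reported with probability at most $K2^{-D/8}$. If $u$ has a neighbor in $S$, apply Lemma 5 to the indicator vector of these neighbors. With probability at least $1/512$, some level contains exactly one of them, say $v$. The word for that level is at most $C(v)$, and its bits are independently 1 with probability $1/4$. So $(u,v)$ is then reported with probability $1-o(1)$.

This finder costs $O(\log^2n)$ queries, and Lemma 4 gives $O(\log^3n)$ in total. ∎

## 4. The lower bounds

The hard graphs are bipartite, with many independent rows and few columns. We first show that a fixed short list of measurements fails to reveal a neighbor for a polynomially small fraction of the rows. We then show that, with so few columns, neither adaptivity nor superposition can overcome this.

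### 4.1 One row

For large $m$, put
$$s=\ln m,\qquad L=\lfloor s^2/4\rfloor,\qquad p_i=m^{-1/2}e^{-i/s}\quad(1\le i\le L).$$
Thus $m^{-3/4}\le p_i\le m^{-1/2}$. Let $\mu_i$ be the law of a subset of $[m]$ that contains each element independently with probability $p_i$. Let $\mu=\frac1L\sum_i\mu_i$.

**Lemma 9.** Let $M\in\{0,\dots,W\}^{q\times m}$, where $(WL+1)^q\le m^{L/4}$. Then every function $\mathrm{dec}:\mathbb Z^q\to[m]$ satisfies
$$\Pr_{T\sim\mu}[\mathrm{dec}(M\mathbf 1_T)\notin T]\ge m^{-2}.$$

The proof alternates decoding with random thinning, an idea of Kapralov et al. [KNP+17]. The gain comes from linearity. We pay only for the measurements of the $L$ decoded elements, so a Boolean measurement costs $O(\log\log m)$ bits rather than $O(\log m)$.

*Proof.* Let $\mathcal B=\{Y\subseteq[m]:\mathrm{dec}(M\mathbf 1_Y)\notin Y\}$, and suppose $\mu(\mathcal B)<m^{-2}$.

Draw $T_1\sim\mu_1$. Obtain $T_{i+1}$ from $T_i$ by keeping each element independently with probability $e^{-1/s}$. Recursively define
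$$P_i=T_i\setminus\{j_1,\dots,j_{i-1}\},\qquad j_i=\mathrm{dec}(M\mathbf 1_{P_i}).$$
Call the chain $\mathbf T=(T_1,\dots,T_L)$ *good* if $j_i\in P_i$ for all $i$. We derive contradictory bounds on the probability of this event.

*Step 1: the chain is good with probability greater than $1/2$.* Fix $i$ and $Y\subseteq[m]$. For $k\le i$, put $\rho_k=e^{-(i-k)/s}$ and
$$F_k(P)=\mathbf 1[Y\subseteq P]\ \rho_k^{|Y|}(1-\rho_k)^{|P\setminus Y|},$$
with $0^0=1$. This is the probability that $i-k$ rounds of thinning turn $P$ into $Y$.

For $k<i$ and every $j$, we have $F_k(P\setminus\{j\})\le F_k(P)/(1-\rho_k)$. Given $T_1,\dots,T_k$, the set $P_{k+1}$ is a thinning of $P_k\setminus\{j_k\}$. Therefore
$$\mathbb E F_{k+1}(P_{k+1})=\mathbb E F_k(P_k\setminus\{j_k\})\le\frac{\mathbb E F_k(P_k)}{1-\rho_k}.$$
Also $\mathbb EF_1(P_1)=\mu_i(Y)$ and $\mathbb EF_i(P_i)=\Pr[P_i=Y]$. Hence
$$\frac{\Pr[P_i=Y]}{\mu_i(Y)}\le\prod_{r\ge1}\frac1{1-e^{-r/s}}
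=\exp\Big(\sum_{k\ge1}\frac1{k(e^{k/s}-1)}\Big)\le e^{s\pi^2/6}=m^{\pi^2/6}.$$
Sum over $Y\in\mathcal B$ and over $i$. The chain fails to be good with probability at most $m^{\pi^2/6}L\,\mu(\mathcal B)$. Since $\pi^2/6<2$, this is less than $1/2$ for large $m$.

*Step 2: the chain is good with probability less than $1/2$.* For a good chain, $J=\{j_1,\dots,j_L\}$ is an $L$-element subset of $T_1$. Put $T_i'=T_i\setminus J$ and
$$\sigma=M\mathbf 1_J\in\{0,\dots,WL\}^q.$$
For $k\ge i$ we have $j_k\in T_k\subseteq T_i$. So $P_i$ is the disjoint union of $T_i'$ and $\{j_i,\dots,j_L\}$, and
$$M\mathbf 1_{P_i}=M\mathbf 1_{T_i'}+\sigma-M\mathbf 1_{\{j_1,\dots,j_{i-1}\}}.$$
Thus $\mathbf T'=(T'_1,\dots,T'_L)$ and $\sigma$ determine $j_1,j_2,\dots,j_L$ in turn. Each chain $\mathbf T'$ therefore arises together with at most $(WL+1)^q$ sets $J$.

Fix such a pair $(\mathbf T',J)$, and note that $J\cap T_1'=\emptyset$. Distinct elements of $[m]$ evolve independently in the random chain. So the chains that agree with $\mathbf T'$ outside $J$ and have $J\subseteq T_1$ have total probability
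$$\Pr[\mathbf T=\mathbf T']\Big(\frac{p_1}{1-p_1}\Big)^L .$$
Summing over all pairs, the probability of a good chain is at most
$$(WL+1)^q(2m^{-1/2})^L\le(2m^{-1/4})^L<1/2 .$$
This contradicts Step 1. ∎

### 4.2 Many rows

Let $m=\lfloor n^{1/4}\rfloor$ and $N=n-m$. Take a bipartite graph with sides $R$ and $S=[m]$, where $|R|=N$. The rows of its biadjacency matrix $B\in\{0,1\}^{R\times S}$ are drawn independently from $\mu$.

Call a list $(j_u)_{u\in R}$ *correct* if $B_{u,j_u}=1$ for all $u$. The probability that some row is empty is at most $Ne^{-m^{1/4}}=o(1)$. If no row is empty, a spanning forest yields a correct list. So it suffices to show that an algorithm with too few queries outputs a correct list with probability $o(1)$.

Let the algorithm make $q\le c_0\log^3n/\log(W\log n)$ queries, where $W=1$ in the quantum case. We have $L\log m=\Theta(\log^3n)$ and $\log(WL+1)=O(\log(W\log n))$. Hence, for a small absolute constant $c_0>0$, Lemma 9 applies to all matrices with at most $q+1$ rows.

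**Lemma 10.** Fix a matrix $M$ over $\{0,\dots,W\}$ with $m$ columns and at most $q+1$ rows. Any randomized rule that sees only $BM^T$ outputs a correct list with probability at most $e^{-\sqrt n/2}$.

*Proof.* Let $\kappa(y)=\max_j\Pr_{T\sim\mu}[j\in T\mid M\mathbf 1_T=y]$. Lemma 9 gives $\mathbb E\,\kappa(M\mathbf 1_T)\le1-m^{-2}$.

Conditioned on the rows $(y_u)$ of $BM^T$, the rows of $B$ remain independent. So any list is correct with conditional probability at most $\prod_u\kappa(y_u)$. The expectation of this product is at most $(1-m^{-2})^N\le e^{-\sqrt n/2}$. ∎

### 4.3 The lower bound in Theorem 1

Fix the algorithm's coins. A query $x=(x_R,x_S)$ returns $(Bx_S,\,B^Tx_R)$. Define the *trace* of a run with queries $x^1,\dots,x^q$ as
$$\tau=(x_S^t,\ B^Tx_R^t)_{t=1}^q .$$
The number of possible traces is at most
$$\big((W+1)(WN+1)\big)^{mq}=\exp\big(O(n^{1/4}\log^4n)\big).$$

For each fixed $\tau$, let $M_\tau$ be the matrix with rows $x_S^t$. Consider the following rule, whose input is $BM_\tau^T$. It simulates the algorithm, answering query $t$ with column $t$ of its input on $R$, and with the $t$th answer recorded in $\tau$ on $S$. If the simulation becomes undefined, it outputs an arbitrary list.

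By Lemma 10, each such rule is correct with probability at most $e^{-\sqrt n/2}$. Whenever the algorithm is correct, so is the rule indexed by its actual trace. By a union bound over traces, the algorithm is correct with probability at most
$$\exp\big(O(n^{1/4}\log^4n)-\sqrt n/2\big)=o(1).\qquad∎$$

### 4.4 The lower bound in Theorem 2

Defer all measurements. The final state is then $\psi=\mathcal U_q\mathcal O\cdots\mathcal U_1\mathcal O\,\mathcal U_0|0\rangle$, where $\mathcal O$ is the cut oracle and the unitaries $\mathcal U_t$ do not depend on $B$.

For $\xi\in\{0,1\}^S$, let $\Pi_\xi$ project onto the queries with $x_S=\xi$. Since
$$\mathrm{cut}(x)=x_R^TB(\mathbf 1-x_S)+(\mathbf 1-x_R)^TBx_S,$$
the operator $\mathcal O\Pi_\xi$ depends on $B$ only through $B\xi$ and $B\mathbf 1$.

Insert $\sum_\xi\Pi_\xi=I$ before each query. This writes $\psi$ as a sum of $2^{mq}$ vectors
$$\psi_{\boldsymbol\xi}=\mathcal U_q\mathcal O\Pi_{\xi_q}\cdots\mathcal U_1\mathcal O\Pi_{\xi_1}\mathcal U_0|0\rangle .$$
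Each has norm at most 1 and is a function of $B\xi_1,\dots,B\xi_q,B\mathbf 1$.

Let $\mathcal P_B$ project onto the outputs that give a correct list. Apply Lemma 10 to the rule that normalizes $\psi_{\boldsymbol\xi}$ and measures it, answering arbitrarily if $\psi_{\boldsymbol\xi}=0$. This gives $\mathbb E_B\|\mathcal P_B\psi_{\boldsymbol\xi}\|^2\le e^{-\sqrt n/2}$. By Cauchy–Schwarz,
$$\mathbb E_B\|\mathcal P_B\psi\|^2\le2^{mq}\sum_{\boldsymbol\xi}\mathbb E_B\|\mathcal P_B\psi_{\boldsymbol\xi}\|^2\le4^{mq}e^{-\sqrt n/2}=o(1).\qquad∎$$

This completes the proofs of Theorems 1 and 2.

## 5. Connected components

The lower bound relies on every row having to name a neighbor. To find components, it is enough to name vertices of the same component.

### 5.1 Proof of Theorem 3(a)

We use only OR queries, each of which costs one Boolean query. The algorithm combines the random shifts of Miller, Peng and Xu [MPX13] with pipelined "beep waves" [GH13].

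Let $H=\lceil\log n\rceil+4$ and $D=\lceil5\log n\rceil$. One *trial* consists of three steps.

**Layering.** Draw independent integers $\delta_c\ge0$, for $c\in V$, with $\Pr[\delta_c\ge k]=2^{-k}$. Abort the trial if some $\delta_c>H$, which has probability at most $1/32$. With $\operatorname{dist}$ denoting hop distance, put
$$d(v)=\min_c\big(H-\delta_c+\operatorname{dist}(c,v)\big)\in\{0,\dots,H\}.$$
The set $\{d\le i\}$ consists of $\{d\le i-1\}$, its neighbors, and the vertices $c$ with $H-\delta_c=i$. So $H$ OR queries determine $d$.

Call the minimizers $c$ the *sources* of $v$. Call the neighbors $u$ with $d(u)=d(v)-1$ the *parents* of $v$. The function $d$ changes by at most 1 along an edge. It follows that the sources of $v$ are the sources of its parents, together with $v$ itself if $d(v)=H-\delta_v$.

**Broadcast.** Draw independent uniform labels $C(c)\in\{0,1\}^D$. Let $\beta(v)$ be the bitwise OR of the labels of the sources of $v$. Equivalently, it is the OR of $\beta(u)$ over the parents $u$, together with $C(v)$ if $d(v)=H-\delta_v$.

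We compute $\beta$ with at most $H+3D$ OR queries. At time $\tau$, query
$$X_\tau=\{u:\ \tau=d(u)+3j\text{ for some }j\in[D],\text{ and }\beta_j(u)=1\}.$$
Consider a vertex $v$ at time $\tau=d(v)-1+3j$. By considering $d$ modulo 3, we see that $v\notin X_\tau$, and that its neighbors in $X_\tau$ are exactly its parents $u$ with $\beta_j(u)=1$. So $\beta_j(v)$ is known one step before it is needed.

**Linking.** Link $v$ to $c$ whenever $\beta(v)=C(c)$.

Run $O(\log n)$ independent trials, and output the components of the graph of all links. This costs $O(\log^2n)$ queries.

If $c$ and $v$ lie in different components of $G$, then $\beta(v)$ is independent of $C(c)$. So a trial links different components with probability at most $n^22^{-D}\le n^{-3}$.

Now fix an edge $uv$. Say that $c$ *wins* if it maximizes $\delta_c-\operatorname{dist}(c,u)$, with ties broken by index. For $c$ in the component of $u$, and given the other shifts, this event has the form $\delta_c\ge k$ for an integer $k\ge0$. Since $\Pr[\delta_c\ge k+3]=\frac18\Pr[\delta_c\ge k]$, the winner has a margin of at least 3 with probability at least $1/8$.

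In that case the winner is the unique source of both $u$ and $v$. Both are then linked to it, unless the trial was aborted. So each trial joins $u$ and $v$ with probability at least $1/8-1/32$. A union bound over the edges finishes the proof. ∎

### 5.2 Proof of Theorem 3(b)

Replace each OR query by
$$b=\lceil\log(8H(D+1))\rceil=O(\log\log n)$$
noisy OR queries, and flag a vertex if any of them does. No flag is false. Each due flag is missed with probability $2^{-b}$, conditionally on the past.

Layering now produces a function $\tilde d$ with $d(v)\le\tilde d(v)\le H-\delta_v$. Call $v$ *punctual* if $\tilde d(v)=d(v)$. Late vertices could interfere with the broadcast, so we add a step before it.

**Cleaning.** We find a set $V'$ that contains all punctual vertices, such that $\tilde d$ changes by at most 1 along every edge inside $V'$.

Let $e_k(v)=\lfloor\tilde d(v)/2^k\rfloor$. Start with $V'=V$, and process $k=\lceil\log(H+1)\rceil-1,\dots,0$. The invariant before stage $k$ is that $e_{k+1}$ changes by at most 1 along edges inside $V'$. It holds initially because $e_{k+1}=0$.

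Given the invariant, $e_k$ changes by at most 3 along these edges, so each change is determined by its residue modulo 7. Query each of the seven classes of $e_k\bmod7$ in $V'$, using $\lceil3\log n\rceil$ noisy OR queries per class. With probability $1-o(1)$, no flag is missed in any stage. Simultaneously delete all $v$ found to have a neighbor $u\in V'$ with $e_k(u)\le e_k(v)-2$. This establishes the invariant for $e_k$.

A deleted vertex satisfies $\tilde d(v)\ge\tilde d(u)+2\ge d(u)+2>d(v)$, so it is not punctual. Cleaning costs $O(\log n\log\log n)$ queries.

Next draw the labels and run the broadcast inside $V'$, with $\tilde d$ in place of $d$. Call the resulting words $\tilde\beta$, and link as before. A trial costs $O(\log n\log\log n)$ queries in total.

**No false links.** Condition on everything before the broadcast, and on the random phases $\theta$. By Lemma 8, the outcomes of a query at different vertices are independent. The law of each depends only on which neighbors of that vertex are in the queried set. So the words in one component of $G$ are independent of the labels in the other components, and the bound $n^{-3}$ still holds.

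**Every edge is joined.** Assume that cleaning succeeded. A punctual vertex $w$ hears only neighbors $w'\in V'$ with $\tilde d(w')=d(w)-1$. Since $d(w)-1\le d(w')\le\tilde d(w')$, each such $w'$ is a punctual parent of $w$. By induction on $d(w)$, we get $\tilde\beta(w)\le\beta(w)$ coordinatewise for every punctual $w$.

Suppose $c$ is the unique source of both ends of an edge $uv$. Fix shortest paths from $c$ to $u$ and to $v$. The vertex $c$ is its own source and is punctual, and $d$ increases by 1 at each step of these paths.

At most $2H(D+1)$ flags are needed to make the paths punctual and to carry the ones of $C(c)$ along them. With probability at least $3/4$, none of these is missed. Then $C(c)\le\tilde\beta(u)\le\beta(u)=C(c)$, and likewise for $v$. So each trial joins $u$ and $v$ with constant probability, and $O(\log n)$ trials suffice. ∎

### 5.3 Proof of Theorem 3(c)

We apply the cancellation idea of Ahn, Guha and McGregor [AGM12] to the Laplacian $\mathcal L=\operatorname{diag}(A\mathbf 1)-A$. Given the answer to the query $\mathbf 1$, the vector $Ax$ determines $\mathcal Lx$.

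Let $D$ be a large constant multiple of $\log n$. For each of $O(\log n)$ rounds, independently draw levels and uniform signs $\epsilon_i(v)\in\{\pm1\}$ for $i\in[D]$ and $v\in V$. With the numbers $r_\ell$ of Corollary 7 for $W=1$, put $\rho_v=r_{\lceil\ell_v/2\rceil}$. Then
$$2^{\ell_v}\le\rho_v^2<8\cdot2^{\ell_v}.$$
Use Corollary 7 to obtain $\mathcal Lx^{(i)}$, where $x^{(i)}_v=\epsilon_i(v)\rho_v$. These queries are non-adaptive, and there are $O(\log^3n/\log\log n)$ of them in total.

Now process the rounds in order, maintaining a partition of $V$ into connected parts, starting from singletons. The current partition is independent of the randomness of the current round. For a part $\Gamma$, let $\eta=\mathcal L\mathbf 1_\Gamma$. We know the numbers
$$y_i=\mathbf 1_\Gamma^T\mathcal Lx^{(i)}=\sum_v\eta_v\rho_v\epsilon_i(v).$$
*Accept* a vertex $v\notin\Gamma$ if $\epsilon_i(v)y_i<0$ for at least $3D/4$ indices $i$. At the end of the round, merge each part with the parts containing the vertices it accepted.

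If $v\notin\Gamma$ has no neighbor in $\Gamma$, then $\eta_v=0$. Its tests then succeed independently, each with probability at most $1/2$. By Hoeffding's inequality and a union bound, no such vertex is ever accepted, except with probability $O(1/n)$.

Suppose an edge leaves $\Gamma$. Then $\eta$ is nonzero, nonnegative on $\Gamma$, nonpositive outside $\Gamma$, and sums to zero. So $V\setminus\Gamma$ carries half of $\sum_v|\eta_v|$. Apply Lemma 5 with $a_v=\eta_v^2$ and $Y=V\setminus\Gamma$. With probability at least $1/512$, some $v\notin\Gamma$ satisfies
$$\eta_v^2\rho_v^2>16\sum_{v'\ne v}\eta_{v'}^2\rho_{v'}^2 .$$
Given such levels, Chebyshev's inequality shows that each test for $v$ succeeds with probability at least $15/16$. The tests are independent, so $v$ is accepted with probability $1-o(1)$.

Thus every part with an outgoing edge merges with constant probability. The number of such parts falls by at least half the number that merge, so its expectation shrinks by a constant factor per round. After $O(\log n)$ rounds, the parts are the connected components with probability $1-O(1/n)$. ∎

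## References

* [AEG+22] S. Apers, Y. Efron, P. Gawrychowski, T. Lee, S. Mukhopadhyay, D. Nanongkai. Cut query algorithms with star contraction. FOCS 2022; arXiv:2201.05674.
* [AGM12] K. J. Ahn, S. Guha, A. McGregor. Analyzing graph structure via linear measurements. SODA 2012.
* [AKO11] A. Andoni, R. Krauthgamer, K. Onak. Streaming algorithms via precision sampling. FOCS 2011.
* [AL21] A. Auza, T. Lee. On the query complexity of connectivity with global queries. arXiv:2109.02115.
* [Bsh09] N. H. Bshouty. Optimal algorithms for the coin weighing problem with a spring scale. COLT 2009.
* [GH13] M. Ghaffari, B. Haeupler. Near optimal leader election in multi-hop radio networks. SODA 2013.
* [JST11] H. Jowhari, M. Sağlam, G. Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. PODS 2011.
* [KNP+17] M. Kapralov, J. Nelson, J. Pachocki, Z. Wang, D. P. Woodruff, M. Yahyazadeh. Optimal lower bounds for universal relation, and for samplers and finding duplicates in streams. FOCS 2017; arXiv:1704.00633.
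* [Lin65] B. Lindström. On a combinatorial problem in number theory. Canadian Mathematical Bulletin 8, 1965.
* [LSZ21] T. Lee, M. Santha, S. Zhang. Quantum algorithms for graph problems with cut queries. SODA 2021; arXiv:2007.08285.
* [MPX13] G. L. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
* [NY19] J. Nelson, H. Yu. Optimal lower bounds for distributed and streaming spanning forest computation. SODA 2019.
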